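\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title{Reciprocity implies strong approximation for surjective arboreal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, unconditionally and over every number field, that the monic quadratic polynomials with surjective arboreal Galois representation satisfy strong approximation. In particular they do not form a thin set, and every residue class of monic integer quadratics contains one. Their complement is not thin either. Over $\Q$ we also give an explicit criterion for surjectivity, which applies to a Zariski dense family.
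\end{abstract}
\maketitle

Hilbert's irreducibility theorem extends to $\ell$-adic towers. The Frattini subgroup of a compact $\ell$-adic Lie group is open, so a specialization that preserves one suitable finite layer preserves them all \cite[\S10.6]{SerreMW}. By a theorem of Ekedahl \cite{Ekedahl}, such specializations of a family over affine space even satisfy strong approximation. One would like the same for the tower of iterates of the generic quadratic $x^2+bx+c$, whose Galois group is the automorphism group $\Aut(T_\infty)$ of the infinite binary rooted tree \cite{Odoni}. Here, however, each level removes a new thin set, and over a general Hilbertian field nothing need remain \cite{DK}. Hindes \cite{Hindes} showed that the Vojta (or Hall--Lang) conjecture restores the reduction to a finite level in non-isotrivial one-parameter families over $\Q$; see also \cite{GNT} for a finite index theorem under the $abc$ conjecture. In this paper we prove strong approximation for the full two-parameter family, with no conjectural input.

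\emph{Notation}: Let $K$ be a number field. At a finite place $v$ we write $\cO_v$ for the valuation ring of $K_v$, $\p_v$ for its maximal ideal, and $v(\cdot)$ for the normalized valuation. A place is \emph{odd} if it is finite and does not divide $2$. For a ring $A$, let $\cQ(A)\cong A^2$ be the set of polynomials $\phi(x)=x^2+bx+c$ over $A$. For $\phi\in\cQ(K)$ with separable iterates, $G_n(\phi)\leq\Aut(T_n)$ is the Galois group over $K$ of the $n$th iterate $\phi^n$, and $G_\infty(\phi)\leq\Aut(T_\infty)$ is the inverse limit. We call $\phi$ \emph{maximal} if its iterates are separable and $G_\infty(\phi)=\Aut(T_\infty)$.

\begin{theorem}\label{main}
Let $\Sigma$ be a finite set of places of $K$, let $v_0$ be a place outside $\Sigma$, and let $\Omega_v\subset\cQ(K_v)$ be a nonempty open set for each $v\in\Sigma$.
\begin{enumerate}
\item[\textup{(1)}] There is a maximal $\phi\in\cQ(K)$ which lies in every $\Omega_v$ and is integral at all finite places outside $\Sigma\cup\{v_0\}$.
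\item[\textup{(2)}] For every $N$ there is a $\phi\in\cQ(K)$ with separable iterates which lies in every $\Omega_v$ and satisfies $G_N(\phi)=\Aut(T_N)$, but is not maximal.
\end{enumerate}
In particular, neither the set of maximal polynomials nor its complement is thin in $\cQ(K)$.
\end{theorem}

Thus every Hilbert subset of $K^2$ contains maximal polynomials, and so does every residue class in $\cQ(\cO_K)$. Part (2), which is the easy part, shows that the rigidity found in \cite{Hindes} cannot hold in the two-parameter family, even after a thin set is removed.

To our knowledge, the quadratic polynomials previously proved maximal over a number field are all dynamically special. In one group of examples the base point $0$ is strictly preperiodic, so that the terms of the critical orbit are almost pairwise coprime. This approach begins with Odoni's treatment of $x^2-x+1$ in \cite{OdoniSylvester} and continues in \cite{Jones,HJLMS}. In the other group the base point is the critical point, or lies in its grand orbit, and one exploits a rigid divisibility sequence. The model is Stoll's theorem on $x^2+a$ in \cite{Stoll}; see \cite{Li,Stoll26} for later work on that family. Each such orbit relation confines $(b,c)$ to a curve. Theorem \ref{main} needs no orbit relation. For instance, one may choose $\Omega_v$ so that the critical orbit is bounded while the orbit of $0$ escapes to infinity.

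Over $\Q$ the method also gives a criterion that can be read off from the coefficients. We write $(\cdot,\cdot)_v$ for the quadratic Hilbert symbol.

\begin{theorem}\label{explicit}
Let $\phi(x)=x^2+bx+c\in\Q[x]$, and let $R$ consist of the real place and the primes dividing the denominator of $b$ or of $c$. Suppose that:
\begin{enumerate}
\item[\textup{(a)}] $|c|>6$ and $b+c\neq0$;
\item[\textup{(b)}] $v_2(c)$ is odd, $v_2(c)\geq5$, and $2v_2(b)\geq v_2(c)+5$;
\item[\textup{(c)}] $v_p(b)>0$ for every odd prime $p\notin R$ at which $c(b+c)$ has odd valuation;
\item[\textup{(d)}] $\prod_{v\in R}(c,b+c)_v=-1$.
\end{enumerate}
Then $\phi$ is maximal.
\end{theorem}

For integer coefficients, (d) says simply that $c$ and $b+c$ are negative. An example is $x^2-96x-32$, for which the orbit of $0$ is infinite and does not meet the critical orbit.

The original reason for studying these groups is their bearing on prime divisors. If $\phi$ is maximal, then the primes dividing a nonzero term of an orbit $x_0,\phi(x_0),\phi^2(x_0),\dots$ have density zero \cite[Theorem 4.1]{Survey}. We therefore obtain families in which the conclusions of \cite[Corollary 1]{Hindes} hold unconditionally, for all members or for a positive proportion of them.

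\begin{corollary}\label{families}
The following polynomials are maximal over $\Q$, and the prime divisors of each of their rational orbits have density zero:
\begin{enumerate}
\item[\textup{(1)}] $x^2+32g(r^2-s^2)x-32gr^2$, for all positive integers $g,r,s$ with $gr$ odd;
\item[\textup{(2)}] $x^2+a(Bx+C)$, for a positive proportion of the $a\in\Q$ ordered by height, where $B,C$ are any fixed integers such that $D=-C(B+C)$ is not a square. If $D<0$, this also holds for a positive proportion of the $a\in\Z$.
\end{enumerate}
\end{corollary}

We now collect the tools for the proofs. Put $\gamma_n=\phi^n(-b/2)$, and put $d_1=-\gamma_1$ and $d_n=\gamma_n$ for $n\geq2$. Suppose that $\gamma_n\neq0$ for all $n\geq1$, which means that the iterates are separable. A \emph{relation} is a nonempty finite set $S$ of positive integers such that $\prod_{n\in S}d_n$ is a square in $K$. Stoll's criterion \cite[\S1]{Stoll} states that
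\begin{equation}\label{criterion}
\phi\text{ is maximal if and only if it has no relation.}
\end{equation}
Indeed, $d_n$ is the discriminant of $\phi^n$ up to a square, and the maximal open subgroups of the pro-$2$ group $\Aut(T_\infty)$ are the kernels of the nontrivial products of the sign characters of its levels.

The Hilbert symbol is symmetric, bimultiplicative and locally constant. It satisfies the product formula and the identities
\begin{equation}\label{symbol}
(x,-x)_v=1,\qquad (x,y)_v=(x+y,-xy)_v\quad(x+y\neq0).
\end{equation}
At an odd place, $(x,y)_v=1$ if $v(x)$ and $v(y)$ are even, and $(x,y)_v=\chi_v(x)^{v(y)}$ if $x$ is a unit, where $\chi_v$ is the quadratic residue character. At every finite place, $1+4\p_v$ consists of squares. At real places we use the theorem of Graczyk--\'Swi\c{a}tek \cite{GS} and Lyubich \cite{Lyubich}: the parameters $\kappa$ for which the critical point of $y^2+\kappa$ is attracted to an attracting cycle are dense in $[-2,\frac14]$.

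\begin{remark}
Two ideas below are borrowed. For $x^2+a$, Stoll \cite{Stoll} reduces the critical orbit modulo $\gamma_k+\gamma_{k+1}$, where it is constant after the $k$th term, to show that the primitive parts of its terms are not squares. We apply such a modulus at the \emph{least} element of an arbitrary relation. This requires neither a divisibility sequence nor primitive prime divisors, but the resulting obstruction is a product of local signs which vary with $k$. We correct these signs by adding auxiliary places, in the spirit of Harari's formal lemma \cite{Harari}. The main point is that finitely many places can correct all large $k$ at once (Lemma \ref{patterns}).
\end{remark}

\begin{proof}[Proof \textup{(Theorem \ref{main})}]
We use two further sets of coordinates on $\cQ$:
\[
u=c,\quad w=b+c\qquad\text{and}\qquad\alpha=b/2,\quad\kappa=c+\alpha-\alpha^2.
\]
If $f(y)=y^2+\kappa$ and $y_n=f^n(0)$, then $\phi(x)=f(x+\alpha)-\alpha$ and $\gamma_n=y_n-\alpha$. Moreover,
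\begin{equation}\label{uw}
uw=f(\alpha)^2-\alpha^2=f(f(\alpha))-f(\alpha).
\end{equation}
For $k\geq1$ define
\[
z_k=\gamma_k+w=y_k+f(\alpha),\qquad M_k=\gamma_k+\gamma_{k+1}+b=y_k+f(y_k).
\]
Direct expansion gives
\begin{align}
M_k&=z_k(1+\gamma_k-u)+uw,\label{id1}\\
\gamma_k\gamma_{k+1}&=z_k+(\gamma_k-1)M_k,\label{id2}\\
\gamma_{k+2}-\gamma_{k+1}&=(\gamma_{k+1}-\gamma_k)M_k.\label{id3}
\end{align}
For $\phi\in\cQ(K_v)$ with $uwM_k\neq0$, set
\[
\epsilon_v(k)=(z_k,\,uwM_k)_v\cdot(u,w)_v,
\]
where the first factor is read as $1$ if $z_k=0$. We call a finite place $v$ \emph{neutral} for $\phi$ if either
\begin{enumerate}
\item[(i)] $u,w\in16\p_v$, or
\item[(ii)] $v$ is odd, $u,w\in\cO_v$, at least one of $u,w$ is a unit, and $v(uw)$ is even.
\end{enumerate}

At a place of type (i) the critical orbit is easy to describe. Let $I=u\cO_v+w\cO_v$. From $b\in I$, $\gamma_1=u-b^2/4$ and $\gamma_{n+1}=u+\gamma_n(\gamma_n+b)$ we get
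\begin{equation}\label{small}
\gamma_n\in u+4\p_vI\qquad(n\geq1).
\end{equation}
Hence $M_k\in u+w+4\p_vI$, and so
\begin{equation}\label{represent}
M_k=us_1^2+ws_2^2\qquad\text{for some }s_1,s_2\in\cO_v^*.
\end{equation}

\begin{lemma}\label{obstruction}
Let $\phi\in\cQ(K)$ have separable iterates. Suppose that $S$ is a relation of even cardinality with least element $k\geq2$, and that $uwz_kM_k\neq0$. Then
\[
\prod_{v\in R}\epsilon_v(k)=1
\]
for every finite set of places $R$ outside which all places are neutral.
\end{lemma}

\begin{proof}
By the product formula, it is enough to show that $\epsilon_v(k)=1$ at each neutral place. Write $z=z_k$ and $M=M_k$.

Let $v$ be of type (i). By \eqref{small}, $1+\gamma_k-u$ is a square. So \eqref{id1} and \eqref{symbol} give $(z,uw)_v=(M,-zuw)_v$, whence $(z,uwM)_v=(M,-uw)_v$. By \eqref{represent} and \eqref{symbol}, the last symbol equals $(u,w)_v$. Thus $\epsilon_v(k)=1$.

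Let $v$ be of type (ii). Then $(u,w)_v=1$ and all $\gamma_n$ are integral. If $v(z)>v(uw)$, then $uwM$ is a square by \eqref{id1}, and we are done. So assume that $e:=v(z)\leq v(uw)$. Then $v(M)\geq e$ by \eqref{id1}, and there are three cases.

Suppose that $v(M)>e$. By \eqref{id2} we have $\gamma_k\gamma_{k+1}\in z(1+\p_v)$, and in particular $v(\gamma_{k+1})\leq e<v(M)$. By \eqref{id3}, $\gamma_{k+1}$ is fixed by $\phi$ modulo $M$, so $\gamma_n\in\gamma_{k+1}(1+\p_v)$ for all $n>k$. Since $|S|-1$ is odd, $\prod_{n\in S}\gamma_n$ has the square class of $z$ in $K_v$. Hence $z$ is a square in $K_v$, and $\epsilon_v(k)=1$.

Suppose that $v(M)=e$ is even. Then $z$ and $uwM$ have even valuation, and $\epsilon_v(k)=1$.

Suppose finally that $v(M)=e$ is odd, so that $0<e<v(uw)$. If $u$ is a unit, then $v(w)>e$ and $\gamma_k=z-w$ has valuation $e$. Since $\phi(0)=u$ and $\phi(u)=u(1+w)$, all later terms are congruent to the unit $u$. If instead $w$ is a unit, then $v(u)>e$, the term $\gamma_k$ is a unit, and $\gamma_{k+1}=u+\gamma_k(z-u)$ has valuation $e$. As $b$ is a unit, the recursion $\gamma_{n+1}=u+\gamma_n(\gamma_n+b)$ gives $v(\gamma_n)=e$ for all $n>k$. Either way $\prod_{n\in S}\gamma_n$ has odd valuation, so this case does not occur.
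\end{proof}

We next study how $\epsilon_v(k)$ depends on $k$. Let $s:\Z\to\{\pm1\}$ be periodic. A nonempty open set $\Omega\subset\cQ(K_v)$ \emph{has pattern $s$} if there is a $k_0$ such that $uwM_k\neq0$ and $\epsilon_v(k)=s(k)$ for all $\phi\in\Omega$ and all $k\geq k_0$. We shall use the following observation, valid over any commutative ring:
\begin{equation}\label{periodic}
\text{if $y$ is periodic for $f$ and $y+f(y)=0$, then $2\kappa=0$.}
\end{equation}
Indeed, $f(y)=-y$ is then a fixed point, so periodicity forces $y=f(y)$. Hence $2y=0$ and $2\kappa=2y-2y^2=0$.

\begin{lemma}\label{local}
At every place $v$, every nonempty open subset of $\cQ(K_v)$ contains an open set which has a pattern.
\end{lemma}

\begin{proof}
After shrinking, $\kappa uw\neq0$ on the given set. Let $E(\kappa,\alpha,y)$ be the expression defining $\epsilon_v(k)$, with a variable $y$ in place of $y_k$. It is locally constant on the locus $uw(y+f(y))\neq0$. This includes the points where $y+f(\alpha)=0$, because by \eqref{id1} the quantity $uw(y+f(y))$ is close to $(uw)^2$ near them.

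If $v$ is complex, all symbols are $1$, and the only issue is the vanishing of $M_k$. We therefore agree that at a complex place $\epsilon_v(k)=1$ always, and that every nonempty open set has the constant pattern $1$.

Suppose that $|y_n|_v\to\infty$ at some point of the set. The escape is uniform on a neighborhood of that point. There $z_k=y_{k-1}^2+2\kappa+\alpha^2$ is a square and $M_k\neq0$ for all large $k$. So $\epsilon_v(k)=(u,w)_v$, which is locally constant. We may now assume that the critical orbit is bounded throughout the set.

If $v$ is real, the density of hyperbolicity gives a point of the set at which $y_n$ converges to an attracting cycle. By \eqref{periodic}, $E$ is constant near each point of this cycle. The cycle moves continuously with $\kappa$ and the convergence is locally uniform, so a small neighborhood has a pattern.

If $v$ is finite, then $\kappa\in\cO_v$. Fix a point of the set and an integer $N>v(2\kappa)$, and pass to a compact open neighborhood on which $\kappa$ is constant modulo $\p_v^N$. For large $k$, the class of $y_k$ modulo $\p_v^N$ is periodic. By \eqref{periodic}, $y_k$ then lies in the fixed compact open set
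\[
Z=\{y\in\cO_v:\ y+f(y)\notin\p_v^N\}.
\]
By compactness, there is an $N'\geq N$ such that, on a smaller neighborhood and for $y\in Z$, the value of $E$ depends only on $y$ modulo $\p_v^{N'}$. Shrink once more so that $\kappa$ is constant modulo $\p_v^{N'}$. Then $y_k$ modulo $\p_v^{N'}$ is a single eventually periodic sequence, and the lemma follows.
\end{proof}

The auxiliary places will come from postcritically finite polynomials. Define $Y_n\in\Z[X]$ by $Y_0=0$ and $Y_{n+1}=Y_n^2+X-X^2$. This is the critical orbit of the map $y^2+X-X^2$, whose fixed points are $X$ and $1-X$. By induction,
\begin{equation}\label{mod2}
Y_n\equiv X+X^{2^n}\pmod 2\qquad(n\geq0).
\end{equation}
For $m\geq2$, the polynomial $Y_m$ is monic of degree $2^m$ and is congruent to $X$ modulo $X^2$. Hence $(Y_m+X)/X$ is Eisenstein at $2$, of degree $2^m-1$. Let $\eta_m$ be one of its roots. Then
\begin{equation}\label{eta}
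Y_m(\eta_m)=-\eta_m\neq\eta_m,\qquad Y_n(\eta_m)=\eta_m\quad(n>m).
\end{equation}

\begin{lemma}\label{patterns}
Let $s:\Z\to\{\pm1\}$ be periodic. Outside any given finite set of places, there are distinct odd places $v_1,\dots,v_r$ and open sets $\Omega_i\subset\cQ(\cO_{v_i})$ which have patterns whose product is $s$.
\end{lemma}

\begin{proof}
Let $d=[K:\Q]$. Choose an even multiple $\ell$ of a period of $s$ such that $2^{\ell/2}>2d$. We regard $s$ as an element of $\{\pm1\}^{\Z/\ell\Z}$, and the product of its entries is $1$. Let $\Gamma$ be the subgroup generated by those elements which, for infinitely many odd $v$, are the pattern of an open subset of $\cQ(\cO_v)$. We must show that $s\in\Gamma$. By duality, it is enough to prove that for each nonempty proper subset $J\subset\Z/\ell\Z$, the character $\sigma\mapsto\prod_{k\in J}\sigma(k)$ is nontrivial on $\Gamma$.

Call an algebraic integer $\xi\neq0,1$ \emph{admissible} if $Y_{k+\ell}(\xi)=Y_k(\xi)$ for all large $k$. For such $k$, \eqref{periodic} shows that
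\begin{equation}\label{nonzero}
Y_k(\xi)+Y_{k+1}(\xi)=(Y_k(\xi)+\xi)(Y_k(\xi)+1-\xi)
\end{equation}
is nonzero. Using large representatives of the classes $k\in\Z/\ell\Z$, put
\[
\theta_k=2\xi\,(Y_k(\xi)+\xi).
\]
Let $\mathfrak{P}$ be a prime of $K(\xi)$ of absolute residue degree one, dividing neither $2\xi$ nor any of these finitely many numbers \eqref{nonzero}. Let $v$ be the place of $K$ below it, and identify the two residue fields. Consider the open subset of $\cQ(\cO_v)$ given by $v(u)=1$ and $w\equiv2\xi$. On it we have $\alpha\equiv\xi$ and $\kappa\equiv\xi-\xi^2$. So for large $k$, both $z_k\equiv Y_k(\xi)+\xi$ and $M_k$ are units, and
\[
\epsilon_v(k)=\chi_v(z_k)\chi_v(w)=\chi_{\mathfrak{P}}(\theta_k).
\]
Suppose that $\prod_{k\in J}\theta_k$ is not a square in $K(\xi)$. By Chebotarev's theorem it is a nonresidue at infinitely many such $\mathfrak{P}$. Some pattern occurs for infinitely many of them, and our character is $-1$ on that pattern. It therefore suffices to find an admissible $\xi$ for which $\prod_{k\in J}\theta_k$ is not a square in $K(\xi)$.

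\emph{Case 1: $|J|$ is odd.} Let $L$ be the Galois closure of $K/\Q$, and choose a prime $m>[L:\Q]$. Every prime factor of $2^m-1$ exceeds $m$, so $\Q(\eta)$ is linearly disjoint from $L$, where $\eta=\eta_m$. Take $\xi=1-\eta$. Since $Y_n(1-X)=Y_n(X)$, \eqref{eta} shows that $\xi$ is admissible, with $\theta_k=2\xi$ for all $k$.

Suppose that $2\xi$ is a square in $L(\eta)$. Since $\Gal(L(\eta)/\Q(\eta))=\Gal(L/\Q)$, we can write $\xi=q\beta^2$ with $q\in\Q^*$ and $\beta\in\Q(\eta)$. The prime $2$ is totally ramified in $\Q(\eta)$, with uniformizer $\eta$ and odd ramification index $2^m-1\geq3$. As $\xi$ is a unit there, $v_2(q)$ is even, and we may take $q$ and $\beta$ to be units there. Then $q\equiv\beta^2\equiv1\pmod{\eta^2}$ locally, which contradicts $\xi=1-\eta$.

\emph{Case 2: $|J|$ is even.} The symmetric difference $J'$ of $J$ and $J+1$ is nonempty and has even cardinality. Represent its elements in $\{1,\dots,\ell\}$, and put
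\[
\Lambda(X)=\sum_{k\in J'}X^{2^{k-1}}\in\F_2[X].
\]
Embed $\overline{K}$ in $\overline{\Q}_2$, and let $U$ be the maximal unramified extension of $\Q_2$. A unit of $U$ congruent to $1$ modulo $2$ is a square exactly when it is congruent to $1$ modulo $4$. So $a\mapsto1+2\tilde a$, where $\tilde a$ is any lift of $a$, defines an injective homomorphism $\overline{\F}_2\to U^*/U^{*2}$. Let $A\subset\overline{\F}_2$ be the subgroup of elements whose image becomes a square in $KU$. By Kummer theory, $|A|\leq d$.

For $a\in A$, let $V_a=\{\tau\in\F_{2^\ell}:\Lambda(\tau)=a\tau\}$. This is an $\F_2$-subspace. It is proper, because $\Lambda$ has at least two terms and degree less than $2^\ell$. Distinct $V_a$ meet only in $0$, so at most one of them has more than $2^{\ell/2}$ elements. Their union therefore has at most $2^{\ell-1}+d\,2^{\ell/2}<2^\ell$ elements. Choose $\tau\in\F_{2^\ell}$ outside this union. Note that $\tau\neq0,1$, since $0,1\in V_0$.

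By \eqref{mod2} and Hensel's lemma, $Y_\ell$ has a root $\xi\in U$ reducing to $\tau^{-1}$. This $\xi$ is admissible. Using \eqref{mod2} again, we find for $k\geq1$ that
\[
Y_k(\xi)-\xi=Y_{k-1}(\xi)^2-\xi^2\equiv\xi^{2^k}\big(1+2\xi^{1-2^{k-1}}\big)\pmod4.
\]
On the other hand, $Y_k(\xi)+\xi=(Y_{k+1}(\xi)-\xi)/(Y_k(\xi)-\xi)$. Since $|J|$ is even, $\prod_{k\in J}\theta_k$ has the same class in $U^*/U^{*2}$ as $\prod_{k\in J'}(Y_k(\xi)-\xi)$. This class is the image of $\Lambda(\tau)/\tau$, which is not in $A$. Hence the product is not a square in $KU\supset K(\xi)$.
\end{proof}

Patterns control only large $k$. Each of the remaining values of $k$ can be excluded by a single place.

\begin{lemma}\label{initial}
Let $k\geq1$. For infinitely many odd places $v$, there is a nonempty open subset of $\cQ(\cO_v)$ on which $u$ and $w$ are units, $v(\gamma_k)=1$, and $v(\gamma_n)=0$ for all $n>k$.
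\end{lemma}

\begin{proof}
Let $\eta=\eta_{k+1}$. By \eqref{eta}, the only periodic point in the orbit $(Y_n(\eta))_n$ is $\eta$, and it is first reached at $n=k+2$. So the numbers $Y_{k+2}(\eta)-Y_{k+1}(\eta)$ and $Y_n(\eta)-Y_k(\eta)$, for $n>k$, are nonzero, and they form a finite set. Let $v$ lie below an odd prime of $K(\eta)$ of absolute residue degree one which divides none of them. Take the open set defined by
\[
\kappa\equiv\eta-\eta^2,\qquad v(y_k-\alpha)=1.
\]
On it $\alpha\equiv Y_k(\eta)$ and $y_n\equiv Y_n(\eta)$. The claims follow from $\gamma_n=y_n-\alpha$ and \eqref{uw}.
\end{proof}

We can now prove (1). Enlarge $\Sigma$ to contain every place other than $v_0$ which is archimedean or divides $2$. At a new finite place take $\Omega_v=\cQ(\cO_v)$, and at a new archimedean place take $\Omega_v=\cQ(K_v)$. By Lemma \ref{local}, we may shrink each $\Omega_v$ so that it has a pattern. Apply Lemma \ref{patterns} to the negative of the product of these patterns. We obtain a finite set $R\supset\Sigma$ with $v_0\notin R$, open sets $\Omega_v$ for $v\in R$, and an integer $k_0\geq2$, such that every $\phi$ lying in all these sets satisfies
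\begin{equation}\label{minus}
\prod_{v\in R}\epsilon_v(k)=-1\qquad(k\geq k_0).
\end{equation}
Next choose a finite set $R'$ of further odd places, not containing $v_0$. It consists of one place and open set from Lemma \ref{initial} for each $1\leq k<k_0$, together with one more place $v_*$ and the open set given by $v_*(u)=v_*(w)=1$. On that last set, \eqref{small} gives $v_*(\gamma_n)=1$ for all $n\geq1$. The places of $R'$ are neutral on their open sets.

By weak approximation, there is a point $(u_0,w_0)\in K^2$ which lies in $\Omega_v$ for all $v\in R\cup R'$, with $u_0w_0(w_0-u_0)\neq0$ and with $u_0$ a square in $K_{v_0}$. Let $R''$ be the finite set of places outside $R\cup R'\cup\{v_0\}$ at which $u_0$ or $w_0$ is not a unit. We make these places neutral by moving along the line through $x^2$, taking
\[
(u,w)=(tu_0,tw_0),\qquad t\in K.
\]
We require that $t$ be so close to $1$ at each $v\in R\cup R'$ that $\phi\in\Omega_v$, that $tu_0,tw_0\in\p_v$ for $v\in R''$, and that $t$ be integral at all remaining places other than $v_0$. At these remaining places, which are odd, we have $v(u)=v(w)\geq0$. So every place outside $R\cup\{v_0\}$ is neutral, and $\phi$ has the integrality required in (1).

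The conditions on $t$ define a nonempty open set $W$ of adeles away from $v_0$. By the strong approximation theorem, the increasing open sets $K+(W\times\{|x|_{v_0}<\rho\})$, for $\rho>0$, cover $\mathbb{A}_K$. Since $\mathbb{A}_K/K$ is compact, one of them is all of $\mathbb{A}_K$. Hence every ball of that radius $\rho$ in $K_{v_0}$ contains an element of $K\cap W$. Centering the ball at a large square, we may take $t$ to be a square in $K_{v_0}$ of arbitrarily large absolute value.

As $|t|_{v_0}\to\infty$, we have $|\alpha|_{v_0}\to\infty$ and $\kappa/\alpha^2\to-1$, and eventually $|y_n|_{v_0}\geq|\kappa|_{v_0}$ for all $n\geq1$. Consequently
\[
\frac{z_k}{y_{k-1}^2}=1+\frac{2\kappa+\alpha^2}{y_{k-1}^2}\longrightarrow1,\qquad
\frac{M_k}{y_k^2}=1+\frac{y_k+\kappa}{y_k^2}\longrightarrow1,
\]
uniformly in $k\geq2$. Fix $t$ so large that $M_k\neq0$ and $z_k$ is a nonzero square in $K_{v_0}$ for all $k\geq2$. Since $u$ is also a square there, $\epsilon_{v_0}(k)=1$ for all $k\geq2$.

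The place $v_*$ shows that the resulting $\phi$ has separable iterates, and that any relation $S$ has even cardinality. The other places of $R'$ show that $k=\min S\geq k_0$. Lemma \ref{obstruction}, applied to $R\cup\{v_0\}$, now contradicts \eqref{minus}. So there is no relation, and $\phi$ is maximal by \eqref{criterion}. This proves (1).

For (2), start from the polynomial just constructed, with coordinates $(\kappa,\alpha)$. Each nonempty product of distinct terms among $d_1,\dots,d_N$ is a nonsquare in $K$, hence in some completion. Let $\Sigma'$ consist of $\Sigma$, the place $v_*$, and one such place for each product. If $\alpha'\in K$ is close enough to $\alpha$ at the places of $\Sigma'$, then the polynomial with coordinates $(\kappa,\alpha')$ lies in every $\Omega_v$ with $v\in\Sigma$, has separable iterates, and has no relation inside $\{1,\dots,N\}$. The argument for \eqref{criterion} then gives $G_N=\Aut(T_N)$.

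The group $\prod_{v\in\Sigma'}K_v^*/K_v^{*2}$ is finite. So there are $2\leq m<n$ such that $\gamma_m/\gamma_n=\lambda_v^2$ with $\lambda_v\in K_v^*$ for all $v\in\Sigma'$. Here $\lambda_v^2\neq1$, as $\phi$ has no relation. Choose $\lambda\in K$ close to every $\lambda_v$, and put
\[
\alpha'=\frac{y_m-\lambda^2y_n}{1-\lambda^2}.
\]
Then $\alpha'$ is close to $\alpha$ at $\Sigma'$, and $y_m-\alpha'=\lambda^2(y_n-\alpha')$. So $\{m,n\}$ is a relation for the new polynomial. This proves (2).

Finally, a thin subset of $K^2$ fails to be dense in $\prod_{v\in\Sigma}K_v^2$ for some finite set $\Sigma$ \cite[Theorem 3.5.3]{SerreTopics}. The last assertion therefore follows from (1) and (2).
\end{proof}

\begin{proof}[Proof \textup{(Theorem \ref{explicit})}]
We keep the notation above. By (b), we have $b,c\in32\Z_2$ and $b^2/(4c)\in8\Z_2$. So the prime $2$ is neutral, and by induction $\gamma_n\in c(1+8\Z_2)$ for all $n\geq1$. Suppose that $S$ is a relation. Then $|S|$ is even because $v_2(c)$ is odd, and $1\notin S$ because $-1$ is not a square in $\Q_2$. Put $k=\min S\geq2$.

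By (c), all primes outside $R$ are neutral. By (d) and the product formula, $(u,w)_p=-1$ at some neutral prime $p$, necessarily of type (i). Then $-uw$ is not a square in $\Q_p$, so \eqref{represent} gives $M_k\neq0$. We claim that $z_k\neq0$ and $(z_k,uwM_k)_v=1$ for all $v\in R$. Given this, (d) contradicts Lemma \ref{obstruction}, and the theorem follows from \eqref{criterion}.

At the real place we show that $z_k=y_k+\kappa+\alpha^2$ is positive. This is clear if $\kappa>0$. If $\kappa<-2$, then $y_n>-\kappa$ for all $n\geq2$, by induction. If $-2\leq\kappa\leq0$, then $|\alpha^2-\alpha+\kappa|=|c|>6$ forces $|\alpha|>2$, and $z_k\geq2\kappa+\alpha^2>0$.

Now let $p\in R$ be a prime, and write $|\cdot|$ for the $p$-adic absolute value. Then $p$ is odd, and $\kappa$ and $\alpha$ are not both integral. If $|\kappa|\leq1<|\alpha|$, then $z_k\in\alpha^2(1+p\Z_p)$ is a square. Suppose that $|\kappa|>1$. Then $y_k\in y_{k-1}^2(1+p\Z_p)$ is a square, and $|y_k|>|\kappa|$. If $|f(\alpha)|\leq|\alpha|$, then $|\alpha|^2=|\kappa|$, so $z_k\in y_k(1+p\Z_p)$ is a square. If $|f(\alpha)|>|\alpha|$, then $uw$ is a square by \eqref{uw}, and so is $M_k\in y_k^2(1+p\Z_p)$. In each case the symbol is $1$.
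\end{proof}

One expects the maximal polynomials to have density one in $\cQ(\Z)$. We have not proved this, nor even that they have positive density. Corollary \ref{families}(1) supplies $\gg X\log X$ of them with coefficients of size at most $X$. The obstacle is that a prime dividing exactly one of $c$ and $b+c$, to an odd power, contributes a sequence of signs $\epsilon_p(k)$ which we cannot control, and a typical polynomial has such primes. The conjecture of Hindes \cite[Conjecture 2]{Hindes}, that the third level decides maximality of $x^2+a$ for $a\in\Z$, is also not settled here. It remains to deduce the corollary.

\begin{proof}[Proof \textup{(Corollary \ref{families})}]
In (1) we have $c=-32gr^2$ and $b+c=-32gs^2$. Both are negative integers and their product is a square. Also $v_2(c)=5\leq v_2(b)$. So Theorem \ref{explicit} applies.

For (2), write $a=m/n$ in lowest terms with $n>0$, so that $b=aB$, $c=aC$ and $c(b+c)=-a^2D$. Require that $32D$ divide $m$, that $v_2(mC)$ equal a fixed sufficiently large odd number, and that $|aC|>6$. Then (a), (b) and (c) hold. The primes in $R$ are the divisors of $n$, and they do not divide $2D$. At each of them,
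\[
(c,b+c)_p=(c,-c(b+c))_p=(aC,D)_p=\Big(\frac Dp\Big)^{v_p(n)}.
\]
So (d) holds if $aC>0$ and the Jacobi symbol $\big(\frac Dn\big)$ equals $-1$. Since $D$ is not a square, this symbol is a nontrivial character of $n$ modulo $4|D|$. Our requirements are thus satisfiable congruence conditions on the coprime pair $(m,n)$, together with the inequality $mC>6n$, and they hold for a positive proportion of pairs. If $D<0$, then $C$ and $B+C$ have the same sign, so (d) also holds when $n=1$ and $aC<0$. This gives a positive proportion of the integers.

The statement about prime divisors follows from \cite[Theorem 4.1]{Survey}.
\end{proof}

\end{document}
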